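\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\mn}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Optimal Tests for the Cyclic Sign Variation Diminishing Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben Avraham, Sharon, Zarai and Margaliot showed that a square nonsingular matrix satisfies the strong cyclic variation diminishing property (VDP) if and only if its minors of each odd order have a common strict sign. We characterize the strong and the weak cyclic VDP for matrices of any size and any rank. For $n\times n$ matrices the criterion for the strong property uses $n^3/2+O(n^2)$ minors, which we prove is asymptotically optimal, and it can be checked in $O(n^3)$ operations. For a single order $k<\min\{n,m\}$, we show that the smallest test for strict sign-regularity of an $n\times m$ matrix has exactly $nm+(k-1)(n+m-2k-2)$ minors. We also give a sharp finite-time condition for the cyclic VDP in linear systems with locally integrable coefficients.
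\end{abstract}

\section{Introduction}

Let $s_c^-(y)$ [$s_c^+(y)$] denote the number of sign variations of a vector $y$ placed on a ring, when its zero entries are deleted [are given the signs that maximize the count]. A matrix $A\in\R^{n\times m}$ satisfies the \emph{strong cyclic variation diminishing property} (SCVDP) if
\[
s_c^+(Ax)\le s_c^-(x)\quad\text{for all }x\ne0,
\]
and the \emph{weak CVDP} if $s_c^-(Ax)\le s_c^-(x)$ for all $x$. When the transition matrices of
\begin{equation}\label{eq:ltv}
\dot x(t)=A(t)x(t)
\end{equation}
satisfy the SCVDP, the cyclic count is an integer-valued Lyapunov function. Such functions underlie the theory of monotone cyclic feedback systems~\cite{MS}. The non-cyclic counterpart is Schwarz's theory of totally positive differential systems~\cite{Schwarz}.

The connection between cyclic VDPs and minors of odd order goes back to Schoenberg and Whitney~\cite{SW} and Karlin~\cite[Ch.~5]{Karlin}. A matrix is called $SSR_k$ if its minors of order $k$ have a common strict sign. Ben Avraham, Sharon, Zarai and Margaliot~\cite[Thms.~2 and~3]{BSZM} proved that a \emph{square and nonsingular} matrix satisfies the SCVDP if and only if (iff) it is $SSR_k$ for every odd $k$, and gave a non-strict version for the weak CVDP. They then characterized the systems~\eqref{eq:ltv} with this property when $A(t)$ is continuous.

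Two questions remain. First, what happens for other sizes and ranks? Grussler, Roth and Tong~\cite{GRT} extended the underlying single-order equivalence to rectangular matrices, and Grussler~\cite{Grussler} derived its cyclic consequences. These concern odd orders that do not exceed the rank. When the rank is even there is a further obstruction, which the signs of the odd minors do not detect (Example~\ref{exa:tall} below). It concerns the sign variations in a subspace, for which Karp~\cite{Karp} gave criteria involving all the maximal minors.

Second, how many minors are needed? The condition in~\cite{BSZM} involves exponentially many. The best general test for $SSR_k$ that we are aware of is derived in~\cite{GRT} from a result of Pe\~na~\cite{Pena}. It uses $(k(n-k)+1)(k(m-k)+1)$ minors, which amounts to about $n^5/60$ minors for the SCVDP when $m=n$. For order three, more economical certificates based on convex contours appear in~\cite{Grussler}.

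Here we answer both questions. We find the exact size of the smallest test for $SSR_k$ (Thm.~\ref{thm:single}). Our main result characterizes the SCVDP with no assumption on size or rank, using only cyclically consecutive rows and columns (Thm.~\ref{thm:main}). For $m=n$ it uses $n^3/2+O(n^2)$ minors, and every odd-order minor in it is indispensable (Thm.~\ref{thm:opt}). A variant characterizes the weak CVDP in every rank (Thm.~\ref{thm:weak}). Finally, we determine when the SCVDP is guaranteed to set in for~\eqref{eq:ltv}, assuming only local integrability (Thm.~\ref{thm:ode}).

Section~\ref{sec:pre} collects the known results that we need. Section~\ref{sec:main} contains the new results and their proofs, and Section~\ref{sec:conc} describes what is left open.

We write $[n]:=\{1,\dots,n\}$, and $A'$ for the transpose of $A$. The submatrix with rows $\alpha$ and columns $\beta$, both in increasing order, is $A[\alpha|\beta]$, and its determinant is $A(\alpha|\beta)$. If all the columns are used we write $A(\alpha)$. A matrix is totally positive (TP) if all its minors are positive, and Metzler if its off-diagonal entries are nonnegative. Throughout, $n\ge2$.

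\section{Preliminaries}\label{sec:pre}

\subsection{Sign variations}

Let $s^\pm(y)$ be the non-cyclic analogues of $s_c^\pm(y)$. Then $s_c^\pm(y)$ is $s^\pm(y)$ rounded up to an even number~\cite[Lemma~1]{BSZM}. Hence,
\begin{equation}\label{eq:even}
s_c^\pm(y)\le p\iff s^\pm(y)\le p\qquad\text{for even }p.
\end{equation}
Deleting an entry cannot increase any of these counts. A sufficiently small perturbation of $y$ cannot decrease $s_c^-(y)$ or increase $s_c^+(y)$.

\begin{Proposition}[\cite{GRT}, extending {\cite[Thm.~1]{BSZM}}]\label{prop:vb}
Let $A\in\R^{n\times m}$, $k\le m$ and $k<n$. Then $A$ is $SSR_k$ iff $s^+(Ax)\le k-1$ for every $x\ne0$ with $s^-(x)\le k-1$.
\end{Proposition}

\subsection{Minors}

An \emph{arc} in $[n]$ is a set of indexes that are consecutive modulo $n$. We call $A(\alpha|\beta)$ an \emph{arc minor} if $\alpha$ is an arc in $[n]$ and $\beta$ is an arc in $[m]$. The \emph{initial minor} $\mu_{ij}$ is the minor of order $\min\{i,j\}$ on consecutive rows and columns ending at $i$ and $j$. For $k<n$, let $\Pi_{n,k}$ consist of $[k]$ and the sets
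\[
\pi_{ir}:=[k-r]\cup\{i-r+1,\dots,i\},\qquad k<i\le n,\quad 1\le r\le k.
\]
This family contains the $n$ arcs of size $k$ and $(k-1)(n-k-1)$ other sets.

\begin{Proposition}\label{prop:known}
Let $A\in\R^{n\times m}$ and $U\in\R^{n\times k}$, with $k<n$.
\begin{enumerate}[(a)]
\item If all the initial minors of $A$ are positive then $A$ is TP~\cite{GP}.
\item If the minors $U(\alpha)$, $\alpha\in\Pi_{n,k}$, have a common strict sign then $U$ is $SSR_k$~\cite{Pena}.
\item If $U(\alpha)\ge0$ for all $\alpha$, and $U(\alpha)>0$ for all arcs $\alpha$, then $U(\alpha)>0$ for all $\alpha$~\cite{Postnikov,Oh}.
\end{enumerate}
\end{Proposition}

A direct proof of~(c) appears in~\cite[Lemma~9.1]{Xie}, where it is used, as below, to follow positivity along a path.

For a square matrix $M$, let superscripts [subscripts] indicate the rows [columns] that are deleted before taking a determinant. The Desnanot--Jacobi identity is
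\begin{equation}\label{eq:dj}
\det(M)\,M^{ab}_{cd}=M^a_cM^b_d-M^a_dM^b_c,\qquad a<b,\quad c<d.
\end{equation}

\subsection{Compound systems}

Let $\Q$ be the set of $n\times n$ Metzler matrices whose off-diagonal entry $(i,j)$ vanishes unless $i-j\equiv\pm1\pmod n$. Let $\Phi(t,s)$ be the transition matrix of~\eqref{eq:ltv}. The matrix $\Phi^{(k)}$ of its minors of order $k$ is the transition matrix of the linear system defined by the additive compound $A^{[k]}(t)$. We use the following facts from~\cite[Thm.~5]{BSZM} and its proof.

\begin{Proposition}\label{prop:Q}
A matrix $A\in\R^{n\times n}$ belongs to $\Q$ iff $A^{[k]}$ is Metzler for every odd $k<n$. If $A\in\Q$ is irreducible then $e^{\tau A}$ satisfies the SCVDP for all $\tau>0$.
\end{Proposition}

\section{Main Results}\label{sec:main}

We begin with minors of a single order, and then link consecutive odd orders.

\subsection{The smallest test for a single order}

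\begin{Definition}
A family of minors of order $k$ is a \emph{$k$-test} if every $n\times m$ matrix in which these minors have a common strict sign is $SSR_k$.
\end{Definition}

\begin{Theorem}\label{thm:single}
Let $1\le k\le\min\{n,m\}$.
\begin{enumerate}[(1)]
\item A matrix $A\in\R^{n\times m}$ is $SSR_k$ iff its arc minors of order $k$ have a common strict sign, and the two submatrices formed by its first $k$ columns and by its first $k$ rows are $SSR_k$.
\item If $k<\min\{n,m\}$ then every $k$-test contains all the $nm$ arc minors of order $k$, and the smallest $k$-test has exactly
\[
nm+(k-1)(n+m-2k-2)
\]
members.
\end{enumerate}
\end{Theorem}

\begin{Example}
A $20\times20$ matrix has more than $2\cdot10^{10}$ minors of order nine. The test in~\cite{GRT} uses $10^4$ of them. The optimal number is $560$.
\end{Example}

The lower bound requires an auxiliary result.

\begin{Lemma}\label{lem:one}
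Let $k\le\min\{n,m\}$. There exists an $n\times m$ matrix in which $\mu_{nk}$ is negative and every other minor, of every order, is positive.
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:one}.}
Put $\mu_{i0}=\mu_{0j}:=1$. The difference $\mu_{ij}-a_{ij}\mu_{i-1,j-1}$ depends only on the entries of $A[[i]|[j]]$ other than $a_{ij}$. Solving recursively expresses the entries, and thus all the minors, as Laurent polynomials in the $\mu_{ij}$s. The variable $\mu_{nk}$ is never in a denominator, so it may take any real value.

Suppose that another minor $f$, written in these variables, vanishes identically when $\mu_{nk}=0$. Clearing denominators shows that $\mu_{nk}$, as a polynomial in the entries, divides a product of $f$ and powers of the other initial minors. This is impossible, since distinct minors are non-proportional irreducible polynomials. We can therefore fix positive values for the other $\mu_{ij}$s so that no other minor vanishes at $\mu_{nk}=0$. By Prop.~\ref{prop:known}(a), these minors are positive for $\mu_{nk}>0$. Hence they remain positive for small negative $\mu_{nk}$.\eop

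{\sl Proof of Thm.~\ref{thm:single}.}
Necessity in~(1) is clear, and so is the case $k=\min\{n,m\}$. Assume that $k<\min\{n,m\}$ and that the conditions in~(1) hold, and let $\varepsilon$ be the sign of the arc minors. We use the following exchange principle. Suppose that the column sets $\beta,\tilde\beta$ share $k-1$ elements, that $\varepsilon A(\alpha|\beta)>0$ for all $\alpha$, and that $\varepsilon A(\alpha|\tilde\beta)>0$ for all arcs $\alpha$. Then $\varepsilon A(\alpha|\tilde\beta)>0$ for all $\alpha$.

To see this, let $W$ consist of the shared columns. Multiplying the two remaining columns by suitable signs gives vectors $u,\tilde u$ such that $U_t:=[\,W\ \ (1-t)u+t\tilde u\,]$ satisfies
\[
U_t(\alpha)=(1-t)\varepsilon A(\alpha|\beta)+t\varepsilon A(\alpha|\tilde\beta).
\]
This is positive for all arcs $\alpha$ and all $t\in[0,1]$. The set of $t\in[0,1]$ for which it is positive for all $\alpha$ contains zero and is open. By Prop.~\ref{prop:known}(c) it is also closed, so it contains $t=1$.

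Start from $\beta=[k]$ and move the arc one step at a time. The principle gives $\varepsilon A(\alpha|\beta)>0$ for every $\alpha$ and every arc $\beta$. Now apply it to $A'$. The row set $[k]$ has minors of sign $\varepsilon$ for all $\beta$, every row set has such minors for all arcs $\beta$, and every row set can be reached from $[k]$ by single exchanges. This proves~(1).

Let $d:=(k-1)(n-k-1)+(k-1)(m-k-1)$. Combining~(1) with Prop.~\ref{prop:known}(b) gives a $k$-test with $nm+d$ members, which is the number in~(2). Let $\mathcal T$ be any $k$-test. We bound its size in two steps.

\noindent{\sl Step 1: $\mathcal T$ contains every arc minor.}
Moving the last row of a matrix to the top, and multiplying it by $(-1)^{k-1}$, shifts the row sets of the minors of order $k$ and preserves their values. The same holds for columns. By Lemma~\ref{lem:one}, any prescribed arc minor can thus be the only negative minor of order $k$, with all the others positive. It must therefore belong to $\mathcal T$.

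\noindent{\sl Step 2: $\mathcal T$ contains at least $d$ other minors.}
Consider $U\in\R^{n\times k}$ whose first $k$ rows form the identity matrix. Expanding along row $i$ gives
\[
U(\pi_{ir})=\pm u_{i,k-r+1}U(\pi_{i-1,r-1})+\cdots,
\]
where $\pi_{i-1,r-1}:=[k]$ if $r=1$ or $i=k+1$. The omitted terms involve only earlier rows and the entries $u_{ij}$ with $j>k-r+1$. Hence the minors $U(\pi_{ir})$ can be given arbitrary non-zero values, and the entries of $U$ are Laurent polynomials in these values. Give the value one to the arcs, and leave the other values free. Construct $\tilde U\in\R^{m\times k}$ in the same way, and let $z_1,\dots,z_d$ be all the free values.

For $A:=U\tilde U'$ we have $A(\alpha|\beta)=U(\alpha)\tilde U(\beta)$. Every arc minor of order $k$ equals one, and every $z_l$ is a minor of order $k$. Every minor $f$ of order $k$ is a Laurent polynomial in $z$, and by Prop.~\ref{prop:known}(b) it is positive when all the $z_l$s are positive.

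Fix real numbers $w_1,\dots,w_d$ that are linearly independent over the rationals. Each $f$ has a unique monomial $c\,z^{g(f)}$ whose exponent vector has the largest inner product with $w$. For $e\in\{0,1\}^d$, put $z_l:=(-1)^{e_l}\tau^{w_l}$. This monomial dominates $f$ as $\tau\to\infty$, and the case $e=0$ shows that $c>0$. Thus, for large $\tau$ the sign of $f$ is $(-1)^{e'g(f)}$.

If $\mathcal T$ has fewer than $d$ members $f$ that are not arc minors, then the corresponding equations $e'g(f)\equiv0\pmod2$ have a solution $e\ne0$. For this $e$ and large $\tau$, all the minors in $\mathcal T$ are positive, whereas some $z_l$ is negative. This contradicts the definition of a $k$-test.\eop

\subsection{Conditions for strong cyclic VDP}

From here on, rows and columns are extended periodically. Put
\[
\Delta_r(i,j):=\det\big(a_{i+p,\,j+l}\big)_{p,l=0}^{r-1},\qquad i\in[n],\quad j\in[m].
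\]
A cyclic shift of an odd number of objects is an even permutation. Hence, for odd $r$ the entries of the array $\Delta_r$ are the arc minors of order $r$. For even $r$ they are the arc minors up to sign.

\begin{Definition}
For odd $r$, \emph{condition $C_r$} is that the entries of $\Delta_r$ have a common strict sign. For even $r$, it is that the first column and the first row of $\Delta_r$ satisfy
\[
s_c^+(\Delta_r(\cdot,1))\le r\quad\text{and}\quad s_c^+(\Delta_r(1,\cdot))\le r.
\]
\end{Definition}

We can now give the cyclic counterpart of Fekete's classical criterion for total positivity.

\begin{Theorem}\label{thm:main}
Let $A\in\R^{n\times m}$ be any matrix, and let $\rho:=\min\{m,2\lfloor n/2\rfloor-1\}$. Then $A$ satisfies the SCVDP iff conditions $C_1,\dots,C_\rho$ hold.
\end{Theorem}

\begin{Example}\label{exa:tall}
Let $A\in\R^{4\times2}$ have a first column of ones and a positive second column $y$. Then every odd minor is positive, and $\Delta_2(i,1)=y_{i+1}-y_i$. For $y=[1\ 2\ 3\ 2]'$ condition $C_2$ holds, so $A$ satisfies the SCVDP. For $y=[1\ 3\ 1\ 3]'$ it fails, and indeed $A[-2\ \ 1]'=[-1\ \ 1\ {-1}\ \ 1]'$.
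\end{Example}

\begin{Example}
The even conditions are needed for square matrices too. Let $U\in\R^{5\times3}$ have rows $[\sqrt2\ \cos(4\pi i/5)\ \sin(4\pi i/5)]$, which trace a pentagram, and let $A:=UU'$. The entries of $A$ and its arc minors of order three are positive. However, $U(\{1,2,3\})$ and $U(\{1,2,4\})$ have opposite signs, so $A$ is not $SSR_3$. These properties persist under a small perturbation that makes $A$ nonsingular.
\end{Example}

The proof of Thm.~\ref{thm:main} uses some more notation. Let $W\in\R^{n\times r}$, and let $\gamma$ be a set of $r$ integers with $\max\gamma-\min\gamma<n$. Write $W\mn\gamma$ for the determinant of the corresponding rows of $W$, in increasing order of these integers. For odd $r$ this is an ordinary minor. Define $\delta(W)\in\R^n$ by
\[
\delta_i(W):=W\mn{\{i,\dots,i+r-1\}}.
\]

\begin{Lemma}\label{lem:key}
Let $k<n$ be odd, let $V\in\R^{n\times k}$ be $SSR_k$, and let $W:=[V\ y]$ with $y\in\R^n$. The next two statements are equivalent:
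\begin{enumerate}[(1)]
\item $s_c^+(Wx)\le k+1$ for all $x\ne0$;
\item $s_c^+(\delta(W))\le k+1$.
\end{enumerate}
\end{Lemma}

For $k=1$ this is the description of periodically monotone sequences by their differences (see~\cite{Grussler}). In general, $(2)\Rightarrow(1)$ is a form of Rolle's theorem. The converse is a polygonal relative of Scherk's bound on the singular points of a closed curve whose order exceeds the dimension by one~\cite{Scherk}; see also Derry~\cite{Derry}. We give a direct proof that allows for zero entries.

{\sl Proof of Lemma~\ref{lem:key}.}
If $n\le k+2$ then both statements hold, as $s_c^+$ is even and at most $n$. Assume that $n\ge k+3$. After negating a column if necessary, the maximal minors of $V$ are positive.

We first examine the effect of deleting a row. Label this row $0$, let $\bar W$ be the resulting matrix, and put
\begin{align*}
\gamma_p&:=\{p-k-1,\dots,p-1\},&&1\le p\le k+1,\\
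\eta_p&:=\{p-k-1,\dots,p\}\setminus\{0\},&&0\le p\le k+1.
\end{align*}
The entries of $\delta(W)$ that involve row $0$ are the $W\mn{\gamma_p}$s. Insert $W\mn{\eta_1},\dots,W\mn{\eta_k}$ between them, to obtain a ring $g$ that contains the stretch
\[
W\mn{\eta_0},\ W\mn{\gamma_1},\ W\mn{\eta_1},\ \dots,\ W\mn{\gamma_{k+1}},\ W\mn{\eta_{k+1}}.
\]
Removing the $W\mn{\gamma_p}$s from $g$ leaves $\delta(\bar W)$.

Let $1\le p\le k$, and append to $W$ the unit column supported on row $0$. Apply~\eqref{eq:dj} to rows $p-k-1,\dots,p$ of this matrix, using the first and last rows and the last two columns. This gives
\[
V\mn{\gamma_p\cap\gamma_{p+1}}W\mn{\eta_p}
=V\mn{\gamma_{p+1}\setminus\{0\}}W\mn{\gamma_p}
+V\mn{\gamma_p\setminus\{0\}}W\mn{\gamma_{p+1}}.
\]
Each inserted entry is thus a positive combination of its two neighbors, so
\begin{equation}\label{eq:del}
s_c^-(\delta(\bar W))\le s_c^-(g)=s_c^-(\delta(W)).
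\end{equation}

Assume~(1), and fix $p\in[k+1]$. Let $v:=V\mn{\gamma_p\setminus\{0\}}>0$, and choose $c$ so that $w:=y-Vc$ vanishes on $\gamma_p\setminus\{0\}$. Replacing $y$ by $w$ and expanding along the last column shows that
\[
W\mn{\eta_{p-1}},\quad -W\mn{\gamma_p},\quad W\mn{\eta_p}
\]
are the values of $(-1)^{p-j}vw_j$ at $j=p-k-2$, $j=0$ and $j=p$. If they were all nonnegative or all nonpositive, then $w$ would alternate weakly on the $k+3$ rows $p-k-2,\dots,p$, contradicting~(1). Hence, however the zeros of $g$ are filled, $W\mn{\gamma_p}$ does not differ in sign from both its neighbors. Removing it leaves the count unchanged, so
\[
s_c^+(\delta(W))\le s_c^+(g)=s_c^+(\delta(\bar W)).
\]
The matrix $\bar W$ also satisfies~(1), and induction on $n$ yields~(2).

Now assume~(2), and suppose that $s_c^+(Wx)\ge k+3$ for some $x\ne0$. By Prop.~\ref{prop:vb} applied to $V$, the last entry of $x$ is non-zero, and we may take it to be one. Replacing $y$ by $Wx$ does not change $\delta(W)$. After a small perturbation of the zero entries of this new $y$, we have $s_c^-(y)\ge k+3$ while~(2) still holds. Keep $k+3$ rows on which $y$ alternates strictly. Since $k+3$ is even, it alternates around the smaller ring. In the expansion of $\delta_i$ along the last column of the smaller matrix, every term has the sign of $y_{i+k}$. Thus, these determinants have $k+3$ cyclic sign variations. Repeated use of~\eqref{eq:del} gives $s_c^-(\delta(W))\ge k+3$, a contradiction.\eop

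The next result passes from one odd order to the next.

\begin{Lemma}\label{lem:step}
Let $k\le n-2$ be odd, let $V\in\R^{n\times k}$ be $SSR_k$, and let $U:=[V\ y\ z]$. Then $U$ is $SSR_{k+2}$ iff the entries of $\delta(U)$ have a common strict sign and $s_c^+(\delta([V\ y]))\le k+1$.
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:step}.}
For $n=k+2$ both sides say that $U$ is nonsingular, so let $n>k+2$. Necessity follows from Prop.~\ref{prop:vb} and Lemma~\ref{lem:key}.

For sufficiency, let $v^i\in\R^2$ have the coordinates $\delta_i([V\ y])$ and $\delta_i([V\ z])$. By~\eqref{eq:dj},
\[
\det[\,v^i\ \ v^{i+1}\,]=\delta_{i+1}(V)\,\delta_i(U).
\]
Hence the closed sequence $v^1,\dots,v^n$ turns around the origin in a fixed direction, by angles in $(0,\pi)$. Let $2\pi\nu$ be the total angle. Any line through the origin is crossed exactly $2\nu$ times, and if $v^i$ lies on the line then $v^{i-1}$ and $v^{i+1}$ lie strictly on opposite sides of it. Therefore,
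\[
s_c^+\big(\delta([\,V\ \ c_1y+c_2z\,])\big)=2\nu\quad\text{for all }(c_1,c_2)\ne(0,0).
\]
Taking $(c_1,c_2)=(1,0)$ gives $2\nu\le k+1$. Applying Lemma~\ref{lem:key} to each $c_1y+c_2z$ yields $s_c^+(Ux)\le k+1$ for all $x\ne0$. By Prop.~\ref{prop:vb}, $U$ is $SSR_{k+2}$.\eop

{\sl Proof of Thm.~\ref{thm:main}.}
We claim that for any odd $K\le\min\{n,m\}$,
\begin{equation}\label{eq:fek}
A\text{ is }SSR_k\text{ for all odd }k\le K\iff C_1,\dots,C_K\text{ hold}.
\end{equation}
This is clear for $K=1$. Suppose that $A$ is $SSR_k$, with $k$ odd and $k+2\le\min\{n,m\}$. Apply Lemma~\ref{lem:step} to the first $k+2$ columns of $A$ and of $A'$. It shows that $C_{k+1}$ and $C_{k+2}$ together are equivalent to the conditions in Thm.~\ref{thm:single}(1) for order $k+2$. The claim follows by induction.

By~\eqref{eq:even}, the SCVDP holds iff for every odd $k<n$ and every $x\ne0$,
\begin{equation}\label{eq:imp}
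s^-(x)\le k-1\ \Longrightarrow\ s^+(Ax)\le k-1.
\end{equation}
For $k\le m$, that is, for $k\le\rho$, this means that $A$ is $SSR_k$. For $k\ge m$ the premise in~\eqref{eq:imp} always holds, so only the smallest such odd $k$ matters. We consider two cases.

\noindent{\sl Case 1.} The number $\rho$ is odd. Then either $\rho=m$, or $\rho$ is the largest odd number below $n$. Thus, only $k\le\rho$ matters, and~\eqref{eq:fek} with $K=\rho$ gives the result.

\noindent{\sl Case 2.} The number $\rho$ is even. Then $\rho=m\le n-2$. The orders $k\le m-1$ are covered by~\eqref{eq:fek}. The remaining requirement, for $k=m+1$, is that $s_c^+(Ax)\le m$ for all $x\ne0$. By Lemma~\ref{lem:key}, this is equivalent to $s_c^+(\Delta_m(\cdot,1))\le m$. The other half of $C_m$ is automatic, as $\Delta_m(1,\cdot)$ has $m$ entries.\eop

We next show that this criterion cannot be substantially shortened. A family of minors, of any orders, \emph{determines} the SCVDP if their signs suffice to decide whether a matrix satisfies it.

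\begin{Theorem}\label{thm:opt}
Consider $n\times n$ matrices. A minor belongs to every family that determines the SCVDP iff it is an arc minor of odd order less than $n$. The size $N(n)$ of the smallest such family satisfies
\[
n^2\lfloor n/2\rfloor\le N(n)\le n^2\lfloor n/2\rfloor+(2n-1)(\lfloor n/2\rfloor-1).
\]
The lower bound remains valid if only nonsingular matrices are considered.
\end{Theorem}

{\sl Proof of Thm.~\ref{thm:opt}.}
The upper bound counts the minors in Thm.~\ref{thm:main}. The SCVDP is invariant under cyclic shifts of rows and of columns, so the even conditions may be checked on any fixed row and column instead of the first ones. Hence every minor, other than the listed arc minors, is omitted from some determining family.

Fix an odd $k<n$. Take a TP matrix and the matrix from Lemma~\ref{lem:one}. Both are nonsingular, only the first satisfies the SCVDP, and their minors differ in sign only at $\mu_{nk}$. Applying the same cyclic shifts to both moves this single difference to any prescribed arc minor of order $k$. Every determining family must contain that minor.\eop

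\begin{Remark}
The criterion can be checked in $O(nm\rho)$ arithmetic operations. Put $\Delta_0:=1$. Eq.~\eqref{eq:dj} gives Dodgson's condensation rule
\[
\Delta_{r+1}(i,j)\Delta_{r-1}(i+1,j+1)=\Delta_r(i,j)\Delta_r(i+1,j+1)-\Delta_r(i,j+1)\Delta_r(i+1,j).
\]
We stop as soon as a condition fails, so division by an odd-order minor is safe. Even-order minors may vanish, but division by them can be avoided. For even $r\ge2$, let $e_{ab}:=\Delta_r(i+a-1,j+b-1)$, $h:=\Delta_{r-2}(i+2,j+2)$, and
\begin{align*}
u&:=\Delta_{r-1}(i+1,j+1)\Delta_{r-1}(i+2,j+2),\\
v&:=\Delta_{r-1}(i+1,j+2)\Delta_{r-1}(i+2,j+1).
\end{align*}
Applying the rule twice, using $u-v=e_{22}h$, and cancelling $e_{22}$ gives
\begin{align*}
\Delta_{r+2}(i,j)={}&\frac{e_{11}e_{22}e_{33}-e_{11}e_{23}e_{32}-e_{12}e_{21}e_{33}}{u}\\
&-\frac{e_{13}e_{22}e_{31}-e_{12}e_{23}e_{31}-e_{13}e_{21}e_{32}}{v}
-\frac{h\,e_{12}e_{21}e_{23}e_{32}}{uv}.
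\end{align*}
By continuity this also holds when $e_{22}=0$. Thus, each determinant costs $O(1)$ operations.
\end{Remark}

\subsection{Conditions for weak cyclic VDP}

Arc minors may vanish when $A$ satisfies only the weak CVDP. We handle this by skipping dependent rows and columns. Let $r\le\rk A$. Scan the columns $j,j+1,\dots$ of $A$, and keep a column if it is not in the span of those already kept. Let $W_{rj}$ consist of the first $r$ kept columns. Scan the rows $i,i+1,\dots$ of $W_{rj}$ in the same way, and let $\hat\Delta_r(i,j)$ be the determinant of the $r$ kept rows. Rows and columns are taken in the order in which they were met. This number is never zero, and it equals $\Delta_r(i,j)$ whenever the latter is non-zero.

\begin{Theorem}\label{thm:weak}
A matrix $A\in\R^{n\times m}$ of rank $q\ge1$ satisfies the weak CVDP iff all the following hold:
\begin{enumerate}[(1)]
\item for each odd $r<q$, the entries of $\hat\Delta_r$ have a common sign;
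\item if $q$ is odd, the entries of $\hat\Delta_q(\cdot,1)$ have a common sign;
\item $s_c^-(\hat\Delta_r(\cdot,1))\le r$ for each even $r\le q$;
\item $s_c^-(\hat\Delta_r(1,\cdot))\le r$ for each even $r\le q-2$.
\end{enumerate}
\end{Theorem}

\begin{Example}
Let $A$ be the $5\times5$ permutation matrix whose columns have their ones in rows $2,4,1,3,5$. Then $\hat\Delta_2(1,\cdot)=[1\ {-1}\ \ 1\ \ 1\ {-1}]$ has four cyclic sign variations, so the weak CVDP fails. For the identity matrix this row is $[1\ \ 1\ \ 1\ \ 1\ {-1}]$.
\end{Example}

{\sl Proof of Thm.~\ref{thm:weak}.}
Let $P$ denote the cyclic shift $(Py)_i=y_{i+1}$, in the appropriate dimension. For $\tau,\sigma>0$ put
\[
B:=e^{\tau P}Ae^{\sigma P'}.
\]
The two exponentials satisfy the SCVDP by Prop.~\ref{prop:Q} (trivially so in dimension one). We proceed in three steps.

\noindent{\sl Step 1: the signs of the arrays $\Delta_r$ of $B$.}
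Let $v_0,v_1,\dots$ be a periodic sequence of vectors whose span has dimension at least $r$, and let $v_a(\tau):=\sum_{b\ge a}\tau^{b-a}v_b/(b-a)!$. Multilinearity and Vandermonde's formula give
\[
v_0(\tau)\wedge\dots\wedge v_{r-1}(\tau)
=\sum_{0\le b_1<\dots<b_r}\frac{\prod_{l<p}(b_p-b_l)}{\prod_l b_l!}\,
\tau^{b_1+\dots+b_r-\binom r2}\,v_{b_1}\wedge\dots\wedge v_{b_r}.
\]
Among the tuples of independent vectors, the one selected by the scan is componentwise smallest. It therefore gives the unique leading term as $\tau\to0$, and its coefficient is positive.

Applied to the rows of $W_{rj}$, this shows that $\delta_i(e^{\tau P}W_{rj})$ has the sign of $\hat\Delta_r(i,j)$ for small $\tau$. Fix such a $\tau$, and apply the expansion with parameter $\sigma$ to the columns of $e^{\tau P}A$. They have the same linear dependencies as the columns of $A$. Hence the determinant $\Delta_r(i,j)$ of $B$ is a positive multiple of $\delta_i(e^{\tau P}W_{rj})+O(\sigma)$. We conclude that along some sequence $(\tau,\sigma)\to0$, the arrays $\Delta_1,\dots,\Delta_q$ of $B$ have the signs of $\hat\Delta_1,\dots,\hat\Delta_q$. We consider only this sequence.

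\noindent{\sl Step 2: conditions (1)--(4) are equivalent to}
\begin{equation}\label{eq:star}
\begin{gathered}
B\text{ is }SSR_r\text{ for all odd }r<q,\text{ and}\\
s_c^+(y)\le q\text{ for all }y\ne0\text{ in the range of }B.
\end{gathered}
\end{equation}
Let $U$ consist of the first $q$ columns of $B$. By Step~1, they form a basis of the range. By~\eqref{eq:fek}, the first line of~\eqref{eq:star} is equivalent to~(1), (4), and the part of~(3) with $r\le q-2$. Assume that it holds. If $q$ is even then Lemma~\ref{lem:key} shows that the second line is equivalent to~(3) for $r=q$. If $q$ is odd then the second line holds iff $U$ is $SSR_q$. This follows from Prop.~\ref{prop:vb} for $q<n$, and both sides hold for $q=n$. For $q=1$ this is~(2). For $q\ge3$ it is equivalent, by Lemma~\ref{lem:step}, to~(2) together with~(3) for $r=q-1$.

\noindent{\sl Step 3: \eqref{eq:star} holds along the sequence iff $A$ satisfies the weak CVDP.}
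Assume~\eqref{eq:star}, and let $x\ne0$ have $s_c^-(x)=r-1$, with $r$ odd. If $r<q$ then Prop.~\ref{prop:vb} gives $s_c^-(Bx)\le r-1$. If $r\ge q$ then the second line of~\eqref{eq:star} and parity give the same bound. Letting $B\to A$ yields the weak CVDP.

Conversely, assume that $A$ satisfies the weak CVDP. Then
\begin{equation}\label{eq:Bx}
s_c^+(Bx)\le s_c^-(x)\quad\text{whenever }Bx\ne0.
\end{equation}
Every vector in the range equals $Bx$ for some $x$ with at most $q$ non-zero entries. This gives the second line of~\eqref{eq:star}.

Let $r<q$ be odd, and let $x\ne0$ satisfy $s^-(x)\le r-1$. Suppose that $Bx=0$. Then $u:=e^{\sigma P'}x$ satisfies $Au=0$ and $s_c^+(u)\le r-1$. For any $h\in\R^m$ and small $\varepsilon>0$,
\[
s_c^-(Ah)=s_c^-(A(u+\varepsilon h))\le r-1.
\]
But $A$ has $q>r$ independent rows, and $Ah$ can be chosen to alternate on them. This contradiction shows that $Bx\ne0$. Now~\eqref{eq:Bx} and Prop.~\ref{prop:vb} imply that $B$ is $SSR_r$.\eop

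\subsection{The case $A(t)$ locally integrable}

Following~\cite{BSZM}, we call~\eqref{eq:ltv} a \emph{cyclic variation diminishing differential system} (CVDDS) on $(a,b)$ if $\Phi(t,s)$ satisfies the SCVDP whenever $a<s<t<b$. For bounded measurable $A$, a sufficient condition is given in~\cite[Thm.~7]{BSZM}. It requires irreducibility at almost every time and a uniform lower bound on the non-zero entries. Call an interval $[s,t]$, with $s<t$, \emph{connecting} if $\int_s^tA(\tau)\,d\tau$ is irreducible.

\begin{Theorem}\label{thm:ode}
Let $A:(a,b)\to\R^{n\times n}$ be locally integrable.
\begin{enumerate}[(1)]
\item If $A(\tau)\in\Q$ for almost all $\tau$, and $[s,t]\subset(a,b)$ can be divided into $n-1$ connecting intervals, then $\Phi(t,s)$ satisfies the SCVDP. For $n\ge3$, the number $n-1$ cannot be replaced by $n-2$.
\item The system is CVDDS iff $A(\tau)\in\Q$ for almost all $\tau$ and every interval $[s,t]\subset(a,b)$ is connecting.
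\end{enumerate}
\end{Theorem}

The sufficiency in~(2) is close to a result of Weiss and Margaliot~\cite{WM} on strongly $k$-positive systems, which builds on Walter~\cite{Walter}. The new point is the sharp finite-time statement~(1).

{\sl Proof of Thm.~\ref{thm:ode}.}
Let $M(\tau)$ be locally integrable and Metzler, with transition matrix $\Psi$, and let $c(\tau):=\max_i|m_{ii}(\tau)|$. The Peano--Baker series for $M+cI$ gives the entrywise bound
\[
e^{\int_s^tc}\,\Psi(t,s)\ge I+\int_s^t(M+cI).
\]
Apply this to $M=A^{[k]}$ for odd $k<n$. It shows that the transition matrices $B_1,\dots,B_{n-1}$ over the connecting intervals in~(1) have nonnegative minors of order $k$. The case $k=1$ also shows that they are irreducible and have a positive diagonal.

Suppose that the minor $(\alpha|\beta)$ of $B_{n-1}\cdots B_1$, of odd order $k<n$, is zero. Then every term in its Cauchy--Binet expansion is zero. Hence the same minor of $B_{n-1}D_{n-2}\cdots D_1B_1$ is zero for all diagonal matrices $D_l$. The linear form of Edmonds' matroid intersection theorem (see~\cite{Schrijver}) states that
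\[
\max_{D\text{ diagonal}}\rk(RDT)=\min_{X\subseteq[n]}\big(\rk R[\,\cdot\,|X]+\rk T[X^c|\,\cdot\,]\big)
\]
for any $R$ with $n$ columns and $T$ with $n$ rows. Generic diagonal matrices maximize the ranks of all submatrices simultaneously, so this can be applied one factor at a time. We obtain sets $X_0=\beta,X_1,\dots,X_{n-1}=\alpha^c$ such that the ranks $r_l:=\rk B_l[X_l^c|X_{l-1}]$ sum to at most $k-1$.

Put $d_l:=2r_l+|X_l|-|X_{l-1}|$. Since $B_l$ is nonsingular, $r_l\ge|X_{l-1}|-|X_l|$, and thus $d_l\ge\big||X_l|-|X_{l-1}|\big|$. Also,
\[
\sum_{l=1}^{n-1}d_l\le2(k-1)+(n-k)-k=n-2.
\]
No $X_l$ is empty or equal to $[n]$, as this would force $\sum d_l\ge k+(n-k)$. Furthermore, $d_l=0$ for some $l$. Then $|X_l|=|X_{l-1}|$ and $B_l[X_l^c|X_{l-1}]=0$. The positive diagonal gives $X_l=X_{l-1}$, contradicting irreducibility. Hence $\Phi(t,s)$ is $SSR_k$ for every odd $k<n$, and it satisfies the SCVDP.

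For sharpness, let $E_{ij}$ be the matrix units. On each of $n-2$ intervals, let $A$ take successively the values $E_{n,n-1},E_{n-1,n-2},\dots,E_{21}$ and $\sum_{i<n}E_{i,i+1}$. Each interval is connecting, and its transition matrix is an upper triangular matrix times a lower bidiagonal one. Entry $(n,1)$ of the product is therefore zero, so the SCVDP fails.

Sufficiency in~(2) follows from~(1). Conversely, suppose that the system is CVDDS, and let $k<n$ be odd. At a Lebesgue point $s$ of $A$,
\[
\Phi^{(k)}(s+h,s)=I+hA^{[k]}(s)+o(h).
\]
For small $h>0$ the entries of this matrix have a common strict sign, which must be positive. Thus, $A^{[k]}(s)$ is Metzler, and Prop.~\ref{prop:Q} gives $A(s)\in\Q$. If $[s,t]$ is not connecting, then some proper non-zero coordinate subspace is invariant under $A(\tau)$ for almost all $\tau\in[s,t]$. Then $\Phi(t,s)$ has a zero entry, which is impossible.\eop

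\begin{Example}
Consider the ribosome flow model on a ring with $n\ge3$ sites, studied in~\cite{BSZM} for constant rates:
\[
\dot x_i=\lambda_{i-1}x_{i-1}(1-x_i)-\lambda_ix_i(1-x_{i+1}).
\]
Allow any locally integrable rates $\lambda_i(t)\ge0$, and take a solution in $(0,1)^n$. The Jacobian belongs to $\Q$, with entries $\lambda_ix_i$ and $\lambda_i(1-x_{i+1})$ in positions $(i,i+1)$ and $(i+1,i)$. An interval is therefore connecting iff at most one rate vanishes almost everywhere on it. After $n-1$ such intervals the transition matrix of the variational system satisfies the SCVDP, even if only one link is open at any given time.
\end{Example}

\section{Conclusions}\label{sec:conc}

We characterized the strong and the weak cyclic VDP for all real matrices. For the strong property, only cyclically consecutive rows and columns are needed. Odd orders contribute a sign condition, and each even order contributes two counts of sign variations. The same description applies to the weak property, with an adjustment at the rank, once dependent rows and columns are skipped.

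For a single order we found the exact size of the smallest test. For the SCVDP we identified the indispensable minors and showed that $N(n)=n^3/2+O(n^2)$. We have not determined $N(n)$ exactly: the two bounds in Thm.~\ref{thm:opt} differ by less than $n^2$, and closing this gap is a natural next step.

\end{document}
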